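# A short proof of the arc model for E-clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rock proved that the $\mathbf E$-cluster theory of a continuous quiver of type $A$ is isomorphic to a cluster theory of non-crossing arcs. We give a short proof that treats all orientations at once. The Euler form of two interval modules is a signed sum of four comparisons between their endpoints. Both the crossing rule and the uniqueness of mutation follow from this formula.

## 1. Introduction

Igusa, Rock and Todorov [IRT1, IRT3] attached to each continuous quiver $A_{\mathbb R,S}$ of type $A$ a category $\mathcal C(A_{\mathbb R,S})$ with a compatibility condition $\mathbf E$. The main theorem of [R] is a geometric model for it. The definitions are recalled in Section 2.

**Theorem** (Rock [R, Theorem A]). *Let $A_{\mathbb R,S}$ be any continuous quiver of type $A$. The non-crossing condition $\mathbf N$ induces a cluster theory of the arc category $\mathcal C_{\overline{\mathbb R,S}}$. The correspondence between arcs and interval modules induces an isomorphism of cluster theories*
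$$(F,\eta):\ \mathscr T_{\mathbf N}(\mathcal C_{\overline{\mathbb R,S}})\longrightarrow \mathscr T_{\mathbf E}(\mathcal C(A_{\mathbb R,S})).$$

**Previous work.** Rock first treats the straight orientation. For the other orientations he goes through three families of crossing rules, appealing in each configuration to a distinguished triangle or a computation with $g$-vectors. He also imports two results of [IRT3]: the characterization of incompatibility by extensions, and the uniqueness of $\mathbf E$-mutation [R, Proposition 1.2.7 and Theorem 1.2.8].

I know of no other proof for arbitrary orientations. The general framework for arc models in [R2] again quotes [IRT3] for mutation. The recent description of rigidity by compatible intervals in [LLZ] concerns the straight orientation.

**What is new.** The contribution is the proof. We order the endpoints around the boundary of a disc by $\triangleleft$, and write $[\,\cdot\,]\in\{0,1\}$ for the truth value of a statement. There are two steps.

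1. For every orientation and every pair of arcs $ab$, $cd$, the Euler form of the corresponding $g$-vectors is
$$[b\trianglelefteq d]-[a\trianglelefteq d]-[b\trianglelefteq c]+[a\trianglelefteq c].$$
By additivity this only has to be checked on projectives, where it is essentially Yoneda's lemma. It replaces the analysis of configurations.
2. This expression gives uniqueness of mutation directly, for arcs on any two-coloured linearly ordered set.

Neither imported result is used, and the second is reproved. We construct no extensions or triangles and use no Auslander–Reiten theory. The only inputs are the foundational facts in §2.1, on which the statement itself rests.

**Credit.** The polygon with upper and lower vertices goes back to Reading [Re] and was used for type $A_n$ representations in [BGMS]. Reading homological data from intersections of curves is a familiar principle; see [OPS]. The notation $t^\pm$ comes from persistence theory [CSGO]. Finite versions of our non-crossing families appear in [CPS, P]. Our mutation argument is a numerical analogue of the use of exchange sequences to bound the number of complements of an almost complete tilting module [HU].

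Section 6 matches our notation with Rock's and records one necessary correction to his ordering of endpoints.

## 2. Definitions

### 2.1. E-compatibility

Fix a field $\Bbbk$ and a set $S\subset\mathbb R$ without accumulation points. Call the components of $\mathbb R\setminus S$ *segments*. The quiver $A_{\mathbb R,S}$ is a partial order $\preceq$ on $\mathbb R$. On the closures of successive segments it equals $\le$ and $\ge$ alternately, and it has no other relations.

A representation $V$ consists of vector spaces $V(x)$ and compatible maps $V(x)\to V(y)$ for $y\preceq x$. The *interval module* $M_I$ is $\Bbbk$ on the interval $I$, with identity maps there, and is zero elsewhere.

We use the following description of the category $\operatorname{rep}(A_{\mathbb R,S})$ of finitely generated representations, from [IRT1]; see also [R, §1.1 and §2.2].

* Its objects are the finite direct sums of the indecomposables $M_I$, where $I$ is a nonempty interval and $I\cap S$ is finite.
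* Its indecomposable projectives are the nonzero interval modules $P_t$, $P_{t)}$, $P_{(t}$ with respective supports
$$\{x: x\preceq t\},\qquad \{x: x\preceq t,\ x<t\},\qquad \{x: x\preceq t,\ x>t\}.$$
In the last two, $t$ may also be an infinite end of a segment.
* Every $V$ has a minimal projective resolution $0\to Q_V\to P_V\to V\to0$.

The category $\mathcal C(A_{\mathbb R,S})$ of [IRT3] is an orbit category of the doubled derived category. It has the same isomorphism classes of indecomposables as $\operatorname{rep}(A_{\mathbb R,S})$, and its morphism spaces are $\bigoplus_n\operatorname{Hom}_{\mathcal D^b}(V,W[n])$. Between projectives these are the ordinary spaces $\operatorname{Hom}(V,W)$.

The *$g$-vector* $g_V$ is the class of $P_V$ minus the class of $Q_V$ in the split Grothendieck group. The *Euler form* is the bilinear extension of $\dim\operatorname{Hom}_{\mathcal C}$. Thus, with $h=\dim\operatorname{Hom}$,
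$$\langle g_V,g_W\rangle=h(P_V,P_W)-h(P_V,Q_W)-h(Q_V,P_W)+h(Q_V,Q_W).$$
Indecomposables $V,W$ are *$\mathbf E$-compatible* if $\langle g_V,g_W\rangle\ge0$ and $\langle g_W,g_V\rangle\ge0$.

### 2.2. Arcs

The ordered set $(\mathcal E,<)$ of *endpoints* contains, for each $t\in\mathbb R$, symbols $t^-$ and $t^+$ placed immediately before and after $t$. It also contains $-\infty$ if $S$ is bounded below, and $+\infty$ if $S$ is bounded above.

An *arc* $ab$ is a pair $a<b$ in $\mathcal E$. Let $M_{ab}$ be the interval module on $\{t\in\mathbb R:a<t<b\}$. By §2.1, the map $ab\mapsto M_{ab}$ is a bijection from arcs to isomorphism classes of indecomposables.

Each $t^\pm$ lies in exactly one segment, the one containing $t\pm\varepsilon$ for small $\varepsilon>0$. Colour it *down* if $\preceq$ is $\le$ on that segment, and *up* otherwise. Colour $-\infty$ up and $+\infty$ down. Define a second total order $\triangleleft$ on $\mathcal E$:

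> List the down endpoints in increasing order, then the up endpoints in decreasing order.

Arcs $ab$ and $cd$ *cross* if either

* $a=d$ or $b=c$, or
* the four ends are distinct, and those of $ab$ alternate with those of $cd$ in the order $\triangleleft$.

Alternation is unchanged by rotating or reversing the list. In particular the colours of $\pm\infty$ do not affect crossing: recolouring $+\infty$ leaves the list unchanged, and recolouring $-\infty$ rotates it.

Arcs are *$\mathbf N$-compatible* if they do not cross. Rock's $\mathcal C_{\overline{\mathbb R,S}}$ is a Krull–Schmidt category whose isomorphism classes of indecomposables are the arcs. Its morphisms play no role in the theorem.

### 2.3. Cluster theories

A pairwise compatibility condition on indecomposables *induces a cluster theory* if it has the following property.

> **(U)** If $T$ is a maximal compatible set and $X\in T$, then at most one $Y$ is incompatible with $X$ and compatible with all of $T\setminus\{X\}$.

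For such a $Y$, the set $T'=(T\setminus\{X\})\cup\{Y\}$ is again maximal. Indeed, an object compatible with $T'$ lies in $T\setminus\{X\}$ if it is compatible with $X$, and equals $Y$ otherwise.

The bijection $T\to T'$ that replaces $X$ by $Y$ is a *mutation*. The *cluster theory* is the subcategory of sets whose objects are the maximal compatible sets and whose morphisms are generated by mutations. An *isomorphism of cluster theories* is an isomorphism of categories $F$ taking mutations to mutations, together with bijections $\eta_T:T\to F(T)$ natural in $T$.

## 3. A bilinear form on arcs

In this section $\mathcal E$ may be any linearly ordered set with elements coloured down or up. Arcs, $\triangleleft$ and crossing are defined as in §2.2.

Take the free abelian group with basis $(e_x)_{x\in\mathcal E}$, and identify the arc $ab$ with $e_b-e_a$. We also write $aa=0$, and agree that $0$ crosses nothing. Define a bilinear form by
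$$\chi(e_x,e_y)=[x\trianglelefteq y].$$
For arcs $ab$ and $cd$ this gives
$$\chi(ab,cd)=[b\trianglelefteq d]-[a\trianglelefteq d]-[b\trianglelefteq c]+[a\trianglelefteq c].\tag{1}$$
Since $[x\trianglelefteq y]+[y\trianglelefteq x]=1+[x=y]$, we have
$$\chi(ab,cd)+\chi(cd,ab)=[a=c]+[b=d]-[a=d]-[b=c].\tag{2}$$
If $x<y$, then $x\triangleleft y$ exactly when $x$ is down, whatever $y$ is. Applying this with $x=\min(a,c)$ cancels terms in (1) and leaves
$$\chi(ab,cd)=[b\trianglelefteq d]-\begin{cases}[b\trianglelefteq c]&\text{if }a<c,\\ 0&\text{if }a=c,\\ [a\trianglelefteq d]&\text{if }a>c.\end{cases}\tag{3}$$

Call $f:\mathcal E\to\mathbb Z$ a *test function* if $f$ or $-f$ is the indicator function of an interval of $(\mathcal E,\triangleleft)$. For an arc $\gamma$, both $y\mapsto\chi(\gamma,e_y)$ and $y\mapsto\chi(e_y,\gamma)$ are test functions. Their supports are the two half-open $\triangleleft$-intervals between the ends of $\gamma$.

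**Lemma 1.** *Arcs $\alpha,\beta$ do not cross if and only if $\chi(\alpha,\beta)\ge0$ and $\chi(\beta,\alpha)\ge0$.*

*Proof.* Write $\alpha=ab$ and $\beta=cd$. If $a=c$ or $b=d$, the arcs do not cross, and both numbers are nonnegative by (3). If $a=d$ or $b=c$, the arcs cross, and the sum of the two numbers is negative by (2).

If the four ends are distinct, the sum is zero by (2). So both numbers are nonnegative exactly when
$$\chi(\alpha,\beta)=\chi(\alpha,e_d)-\chi(\alpha,e_c)=0.$$
This says that both or neither of $c,d$ lie between $a$ and $b$ in the order $\triangleleft$, that is, the ends do not alternate. ∎

**Lemma 2.** *Suppose $ab$ and $cd$ cross. Then $a\le d$ and $c\le b$. An arc $\gamma$ that crosses neither $ab$ nor $cd$ crosses neither $ad$ nor $cb$.*

*Proof.* Every test function $f$ satisfies
$$f(a)\le f(b)\ \text{ and }\ f(c)\le f(d)\quad\Longrightarrow\quad f(a)\le f(d).\tag{4}$$
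Otherwise $f(c)\le f(d)<f(a)\le f(b)$. Since $f$ takes only two values, some $\triangleleft$-interval would then contain both ends of one arc and neither end of the other. This is impossible when the arcs share an end or their ends alternate.

Applying (4) to the test function $y\mapsto[y\ge a]$ gives $a\le d$. By Lemma 1, we may also apply (4) to $y\mapsto\chi(\gamma,e_y)$ and $y\mapsto\chi(e_y,\gamma)$. This gives $\chi(\gamma,ad)\ge0$ and $\chi(ad,\gamma)\ge0$, so $\gamma$ does not cross $ad$. Interchanging $ab$ and $cd$ gives the assertions about $cb$. ∎

**Lemma 3.** *The non-crossing condition has property* (U).

*Proof.* Let $T$ be a maximal non-crossing set and $\alpha=ab\in T$. Suppose that $\beta=cd$ and $\beta'=c'd'$ each cross $\alpha$ and no other member of $T$.

By Lemma 2, $ad$ and $cb$ cross no member of $T\setminus\{\alpha\}$. They do not cross $\alpha$, since each shares its first or its second end with $\alpha$. They differ from $\alpha$, since crossing arcs have $a\ne c$ and $b\ne d$. By maximality, each is zero or lies in $T\setminus\{\alpha\}$, so neither crosses $\beta'$. As $\alpha+\beta=ad+cb$, Lemma 1 gives
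$$\chi(\beta',\beta)\ge-\chi(\beta',\alpha),\qquad \chi(\beta,\beta')\ge-\chi(\alpha,\beta').\tag{5}$$
The same holds with $\beta$ and $\beta'$ interchanged.

By Lemma 1, each of $\beta,\beta'$ pairs negatively with $\alpha$ in some order. Suppose the orders are opposite, say $\chi(\alpha,\beta)<0$ and $\chi(\beta',\alpha)<0$. Then $\chi(\beta',\beta)>0$ by (5). By (3), these three inequalities give
$$d\triangleleft b\triangleleft d'\trianglelefteq d,$$
a contradiction.

So the orders are the same. Now (5) and its interchanged version give $\chi(\beta,\beta')\ge1$ and $\chi(\beta',\beta)\ge1$. By (2), $c=c'$ and $d=d'$. ∎

## 4. The Euler form

We return to the endpoints of $A_{\mathbb R,S}$.

**Lemma 4.** *For all arcs $\alpha,\beta$ we have $\langle g_{M_\alpha},g_{M_\beta}\rangle=\chi(\alpha,\beta)$.*

*Proof.* We first show that
$$h(M_{ab},M_{cd})=\chi(ab,cd)\qquad\text{whenever $M_{ab}$ is projective.}\tag{6}$$

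Suppose $M_{ab}=P_t$. The support $\{x:x\preceq t\}$ extends rightwards from $t$ as long as the endpoints passed are up, and leftwards as long as they are down. So $b$ is the first down endpoint after $t$, and $a$ is the last up endpoint before $t$.

The endpoints after $t$ are therefore the down endpoints $y\ge b$ and the up endpoints $y>a$. These are exactly the $y$ with $b\trianglelefteq y\triangleleft a$, so $\chi(ab,e_y)=[t<y]$. By Yoneda's lemma,
$$h(P_t,M_{cd})=\dim M_{cd}(t)=[t<d]-[t<c]=\chi(ab,cd).$$

Suppose next that $M_{ab}$ is $P_{t)}$ or $P_{(t}$. It is the increasing union of the $P_x$ as $x$ tends to $t$ from the left or the right, respectively. We check that neither side of (6) changes when $M_{ab}$ is replaced by $P_x$ with $x$ close enough to $t$.

For the left side, $\operatorname{Hom}(M_{ab},M_{cd})=\varprojlim_x M_{cd}(x)$, and the maps in this system are eventually isomorphisms. For the right side, the arc of $P_x$ is obtained from $ab$ by replacing one end $z$ by an end $z_x$:

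* for $P_{t)}$, we have $z=b$ and $z_x=x^+$, both down;
* for $P_{(t}$, we have $z=a$ and $z_x=x^-$, both up.

In both cases $z_x$ increases strictly in the order $\triangleleft$, with supremum $z$. So eventually $[z_x\trianglelefteq y]=[z\trianglelefteq y]$ for $y=c,d$. This proves (6).

For $V$ in $\operatorname{rep}(A_{\mathbb R,S})$, put $\partial V=\sum_y n_ye_y$, where $n_y$ is the amount by which the step function $t\mapsto\dim V(t)$ drops as $t$ passes $y$ from left to right. The dimension is taken to be zero beyond $\pm\infty$. Then $\partial$ is additive on short exact sequences, and $\partial M_{ab}=e_b-e_a=ab$.

By (6), $h(P,P')=\chi(\partial P,\partial P')$ for all projectives $P,P'$. Hence
$$\langle g_V,g_W\rangle=\chi(\partial P_V-\partial Q_V,\ \partial P_W-\partial Q_W)=\chi(\partial V,\partial W).\qquad∎$$

## 5. Proof of the theorem

By Lemmas 1 and 4, the bijection $\alpha\mapsto M_\alpha$ identifies $\mathbf N$-compatibility with $\mathbf E$-compatibility. By Lemma 3, both conditions induce cluster theories. Maximal compatible sets and mutations are defined by compatibility alone, so the bijection identifies these too. Put
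$$F(T)=\{M_\alpha:\alpha\in T\},\qquad \eta_T(\alpha)=M_\alpha,\qquad F(\mu)=\eta_{T'}\circ\mu\circ\eta_T^{-1}\quad\text{for }\mu:T\to T'.$$
Then $F$ is a functor taking mutations to mutations, and the inverse bijection defines its inverse. Each $\eta_T$ is bijective, and $\eta$ is natural by the definition of $F(\mu)$. ∎

Rock's classification result also follows quickly.

**Corollary** [R, Theorem B]. *The $\mathbf E$-cluster theories of $A_{\mathbb R,S}$ and $A_{\mathbb R,R}$ are isomorphic if $S$ and $R$ have the same finite size, or are both bounded on exactly one side, or are both unbounded on both sides.*

*Proof.* In each case an increasing or decreasing bijection of $\mathbb R$ carries $S$ onto $R$. It induces a monotone bijection of endpoints, and hence a bijection of arcs. Since colours alternate along the segments, it preserves the colours of all finite endpoints or swaps them all.

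Swapping the colours reverses the list $\triangleleft$. Reversing $<$ reverses and rotates the list, and interchanges the conditions $a=d$ and $b=c$. So crossing is preserved, and the theorem applies. ∎

## 6. Dictionary with Rock's notation

We check that §2.2 describes the model of [R, §§2.1–2.2].

**Endpoints.** For $t\notin S$, Rock writes $(t,\pm)$ for our $t^\pm$. He indexes the ends of the segments increasingly as $s_m$. His symbols $((s_m,s_{m+1}),-)$ and $((s_{m-1},s_m),+)$ are our $s_m^-$ and $s_m^+$, or $-\infty$ and $+\infty$ when $s_m$ is infinite.

With these names, his map $\Phi$ (Definitions 2.1.2 and 2.2.4) is $M_{ab}\mapsto ab$. His sets $\mathcal E^\downarrow$ and $\mathcal E^\uparrow$ are our two colour classes, apart from the immaterial colours of $\pm\infty$.

**A correction.** The order printed in [R, Definition 2.2.1] agrees with ours except that it puts $s^+$ before $s^-$ for $s\in S$. Read literally, this would mean that $\Phi(M_{\{s\}})=(s^-,s^+)$ is not an arc. Our order is the only one for which $\Phi$ is a bijection onto the arcs, as [R, Proposition 2.2.5] asserts and [R, Theorem 2.2.16] requires. The correction does not change $\triangleleft$, because $s^-$ and $s^+$ have different colours.

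**Crossing.** For distinct arcs with a common end, Rock's Rules 2.1.3 and 2.2.10 declare a crossing exactly when $a=d$ or $b=c$, as we do. For four distinct ends, his rules list what alternation in $\triangleleft$ means for each colouring.

| Colours of the ends | Condition for alternation | Rule in [R] |
|---|---|---|
| All four alike | $a<c<b<d$ or $c<a<d<b$ | 2.1.3, 2.2.6 |
| One arc down, the other up | Never | 2.2.6 |
| Exactly one arc has both colours | Its end of the other arc's colour lies between that arc's ends | 2.2.8(1), (2) |
| Both arcs have both colours | The down ends and the up ends are in opposite orders under $<$ | 2.2.8(3), (4) |

Thus $\mathbf N$ is Rock's condition $\mathbf N_{\overline{\mathbb R,S}}$.
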